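\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}
\begin{document}

\title[Associativity and Enlargeability]{Associativity and Enlargeability of Locally Exponential Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldbring's extension of Pestov's enlargeability theorem to locally exponential Lie algebras. It rests on the observation that Mal'cev's general associative law passes from a dense set to its closure. No nonstandard hull or other larger Lie algebra is constructed, and two of the six hypotheses of the theorem turn out to be unnecessary.
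\end{abstract}

\maketitle

\section{Introduction}

Pestov \cite{P} proved that a Banach-Lie algebra comes from a Lie group if it has a dense directed union of closed subalgebras that do so in a uniform way. Neeb \cite[Problem VI.6]{N} asked for a version for locally exponential Lie algebras; see also \cite[Problem 15.5.37]{GN}. Such an algebra carries a local group law $x*y$ near $0$, and it is \textit{enlargeable} if it is the Lie algebra of a locally exponential Lie group. (Section 2 has the definitions.) Goldbring obtained the following answer.

\begin{thm}[{\cite[Theorem 5.16]{Go}}]\label{T:goldbring}
Let $\g$ be a locally exponential Lie algebra with local group $(U,D,*,0)$, and let $V\subseteq U$ be a symmetric open $0$-neighborhood with $V\times V\subseteq D$. Let $\cH$ be a family of closed subalgebras of $\g$, directed by inclusion, such that:
\begin{enumerate}
\item the union of $\cH$ is dense;
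\item each $\h\in\cH$ is the Lie algebra of a connected locally exponential Lie group $H$, which we fix;
\item each $\exp_H$ is injective on $V\cap\h$;
\item there is a continuous seminorm $p$ on $\g$ such that
$$\exp_H(x)\exp_H(y)\in\exp_H(V\cap\h)$$
for all $\h\in\cH$ and all $x,y\in\h$ with $p(x),p(y)<1$;
\item $*$ is defined and uniformly continuous on $\{p<1\}\times\{p<1\}$, or else the nonstandard extension of $*$ preserves finite points;
\item $*$ is uniformly smooth at finite points, in the sense of \cite[Section 3]{Go}.
\end{enumerate}
Then $\g$ is enlargeable.
\end{thm}

In \cite{Go}, condition (4) requires the products to lie in a symmetric open identity neighborhood contained in $\exp_H(V\cap\h)$. We use only the consequence displayed above.

Pestov and Goldbring both embed $\g$ in the nonstandard hull of an internal member of $\cH$, construct a Lie group for the hull, and return to $\g$ by a theorem on integrating subalgebras. Belti\c{t}\u{a} \cite{Be} gave a standard proof in the Banach case, in which asymptotic products take the place of hulls. Beyond the Banach case the group law need not induce a smooth map on the hull in any evident way. This is the reason for (5) and (6), and for the nonstandard calculus developed in \cite{Go}.

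We prove that (1)--(4) suffice (Theorem \ref{T:main}), and we do so inside $\g$. By a criterion of Mal'cev \cite{M}, a small open $0$-neighborhood $B$ embeds in a group if any two bracketings of $x_1*\cdots*x_n$ that can be evaluated in $B$ agree. Two given bracketings are continuous functions on an open set of $n$-tuples. They agree when all the $x_i$ lie in one $\h\in\cH$, because they can then be computed in the group $H$. Such tuples are dense, so the bracketings always agree.

The treatment of enlargeability as an embedding problem for local groups goes back to van Est and Korthagen \cite{EK} and \'Swierczkowski \cite{S}. Van den Dries and Goldbring \cite{DG} verify Mal'cev's criterion for contractive local groups in a related manner, by moving a tuple to a region where the bracketings are known to agree. They move it with an endomorphism, while we move it by a small perturbation.

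Sections 2 and 3 prove the two ingredients of this argument. The first is Mal'cev's criterion. The second is that $\exp_H$ turns $*$ into the product of $H$ on a neighborhood independent of $\h$. This is quoted without proof in \cite[Fact 5.5]{Go}, from a draft of \cite{GN}, and a reader who grants it can go directly from Section 2 to the proof of Theorem \ref{T:main}. Apart from basic differential calculus, the proof of that theorem quotes only the standard construction of a Lie group structure from a chart at the identity (Fact \ref{F:chart}), a form of which is also used in \cite{Go}.

All vector spaces are real, locally convex and Hausdorff; they need not be complete. Smoothness is meant as in \cite{N}. A set $A$ is \textit{circular} if $tA\subseteq A$ for $|t|\leq 1$, and $A^{\times n}$ is the $n$th cartesian power of $A$.

\section{Embedding Local Groups}

In this section we reduce enlargeability to a statement about words.

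\begin{df}
A locally convex Lie algebra $\g$ is \textbf{locally exponential} if there are a circular convex open $0$-neighborhood $U$, an open set $D\subseteq U\times U$, and a smooth map $*:D\to U$ making $U$ a local Lie group with identity $0$, such that:
\begin{enumerate}
\item[(E1)] $sx*tx$ is defined and equals $(s+t)x$ whenever $x\in U$ and $|s|$, $|t|$, $|s+t|$ are at most $1$;
\item[(E2)] the Lie algebra of this local group is $\g$.
\end{enumerate}
A Lie group $G$ is \textbf{locally exponential} if there is a smooth map $\exp_G:L(G)\to G$ that is a local diffeomorphism at $0$ and for which each $t\mapsto\exp_G(tx)$ is a one-parameter group with initial velocity $x$.
\end{df}

Associativity in a local group means that, if $x*y$ and $y*z$ are defined, then $(x*y)*z$ is defined exactly when $x*(y*z)$ is, and the two are equal. By (E1), the inverse of $x$ is $-x$.

From now on we fix $\g$ and $(U,D,*,0)$. Let $B\subseteq U$ be a circular open $0$-neighborhood with $B\times B\subseteq D$. A \textit{word} is a nonempty finite sequence of elements of $B$. A \textit{contraction} replaces two adjacent letters $x,y$ by the letter $x*y$, provided that $x*y\in B$. We write $u\to v$ if $v$ results from $u$ by zero or more contractions.

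\begin{df}
$B$ is \textbf{globally associative} if $u\to(x)$ and $u\to(y)$ always imply $x=y$.
\end{df}

The next lemma is Mal'cev's \cite{M}. As in \cite[Section 2]{DG}, we find a common expansion of two words by inserting inverse letters.

\begin{lemma}\label{L:malcev}
If $B$ is globally associative, then there is an injection $\phi$ of $B$ into a group such that $\phi(x*y)=\phi(x)\phi(y)$ whenever $x,y,x*y\in B$.
\end{lemma}

\begin{proof}
Write $u\sim v$ if some word contracts to both $u$ and $v$. This relation is reflexive, symmetric, and compatible with concatenation. For transitivity it suffices to show that if $a$ and $b$ contract to the same word $(x_1,\ldots,x_n)$, then some word contracts to both $a$ and $b$. Split them into blocks, $a=a_1\cdots a_n$ and $b=b_1\cdots b_n$, with $a_i\to(x_i)$ and $b_i\to(x_i)$. The word $c_i:=a_i\,(-x_i)\,b_i$ satisfies
$$c_i\to a_i\,(-x_i,x_i)\to a_i\,(0)\to a_i,\qquad
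c_i\to (x_i,-x_i)\,b_i\to (0)\,b_i\to b_i,$$
so $c_1\cdots c_n$ is as required.

The classes of words form a group: the class of $(0)$ is the identity, and the class of $(-x)$ is inverse to that of $(x)$. Let $\phi(x)$ be the class of $(x)$. Then $\phi$ is multiplicative by construction and injective by global associativity.
\end{proof}

\begin{fact}[{\cite[Lemma B.2.5]{W}; see also \cite[Section II.2]{N}}]\label{F:chart}
Let $M$ be a subset of a group, equipped with a smooth manifold structure. Let $N\subseteq M$ be open, with $e\in N=N^{-1}$ and $NN\subseteq M$. If inversion $N\to N$ and multiplication $N\times N\to M$ are smooth, then the subgroup generated by $N$ has a Lie group structure in which $N$ is an open submanifold.
\end{fact}

\begin{lemma}\label{L:enlarge}
If $B$ is globally associative, then $\g$ is enlargeable.
\end{lemma}

\begin{proof}
Take $\phi$ from Lemma \ref{L:malcev} and a circular open $0$-neighborhood $C\subseteq B$ with $C*C\subseteq B$. Fact \ref{F:chart}, applied to $M=\phi(B)$ and $N=\phi(C)$, gives a Lie group $G$ such that $\phi|C$ is a diffeomorphism onto an open subset of $G$. By (E2), it identifies $L(G)$ with $\g$.

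For $x\in\g$, the map $t\mapsto\phi(tx)$ on the interval $\{t\mid tx\in C\}$ is a local homomorphism by (E1). It therefore extends to a one-parameter group $\gamma_x$, given by $\gamma_x(t)=\phi(tx/n)^n$ for any $n\geq1$ with $tx/n\in C$. Put $\exp_G(x):=\gamma_x(1)$. The formula shows that $\exp_G(tx)=\gamma_x(t)$, that $\exp_G$ is smooth on each $nC$ and hence on $\g$, and that $\exp_G=\phi$ on $C$. So $G$ is locally exponential.
\end{proof}

\section{Products in Closed Subalgebras}

In this section $\h$ is a closed subalgebra of $\g$ and $H$ is a locally exponential Lie group with Lie algebra $\h$. We compare $*$ with the product of $H$.

We begin by recalling some standard formulas (see \cite[Section II]{N}). They hold in $H$, and also in the local group $U$ with $\exp$ the identity map, wherever the products involved are defined. Let $\Ad(g)$ be the derivative at the identity of conjugation by $g$, and let $\delta\alpha=\alpha^{-1}\alpha'$ be the left logarithmic derivative of a smooth curve $\alpha$. Then
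$$\Ad(gh)=\Ad(g)\Ad(h),\qquad \delta(\alpha\beta)=\Ad(\beta)^{-1}\delta\alpha+\delta\beta.$$
The curve $t\mapsto g\exp(ty)$ has logarithmic derivative $y$, and a curve in $H$ is determined by its initial point and its logarithmic derivative. Moreover,
\begin{gather}
\frac{d}{ds}\Ad(\exp sa)v=\Ad(\exp sa)[a,v]=[a,\Ad(\exp sa)v],\label{E:ad}\\
\delta(\exp w)(t)=\int_0^1\Ad\bigl(\exp(-sw(t))\bigr)w'(t)\,ds\label{E:dexp}
\end{gather}
for a smooth curve $w$. To see that \eqref{E:dexp} requires neither a global group nor completeness, put $F(s):=\delta(\exp sw)(t)$. Then $F(0)=0$ and $F'(0)=w'(t)$, and the product rule gives $F(r+s)=\Ad(\exp(-sw(t)))F(r)+F(s)$. So the integrand is $F'(s)$.

Below, $\Ad$ refers to $U$ and $\Ad_H$ to $H$. For $a\in U$, the map $u\mapsto a*u$ is a local diffeomorphism at $0$; let $\kappa(a)$ be the inverse of its derivative there. Thus $\delta w=\kappa(w)w'$ for curves in $U$, and \eqref{E:dexp} reads
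\begin{equation}\label{E:kappa}
\kappa(a)v=\int_0^1\Ad(-sa)v\,ds.
\end{equation}

\begin{lemma}\label{L:commute}
Let $a\in U$ and $v\in\g$.
\begin{enumerate}
\item[(i)] $[a,v]=0$ if and only if $\Ad(a)v=v$. In this case $\kappa(a)v=v$.
\item[(ii)] If $[a,v]=0$ and $a*tv$ is defined for $0\leq t\leq1$, then $a*v=a+v$.
\item[(iii)] If $z\in\h$ and $[a-z,\h]=0$, then $\Ad(sa)|\h=\Ad_H(\exp_H sz)$ for $|s|\leq1$, and $\kappa(a)\h\subseteq\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $[a,v]=0$, then $\Ad(sa)v$ is constant by \eqref{E:ad}, so $\Ad(a)$ and $\kappa(a)$ fix $v$. For the converse, \eqref{E:ad} and \eqref{E:kappa} give $\kappa(a)[a,v]=v-\Ad(a)^{-1}v$, and $\kappa(a)$ is injective.

(ii) Let $w(t)=a*tv$. By (i), $\Ad(w(t))=\Ad(a)\Ad(tv)$ fixes $v$, and hence so does $\kappa(w(t))$. Since $\kappa(w)w'=\delta w=v$, we get $w'=v$.

(iii) Let $u\in\h$ and $u_s=\Ad_H(\exp_H sz)u\in\h$. By \eqref{E:ad}, the curve $\Ad(-sa)u_s$ has derivative $\Ad(-sa)[z-a,u_s]=0$. So $u_s=\Ad(sa)u$. The last assertion follows from \eqref{E:kappa}, since $\h$ is closed.
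\end{proof}

\begin{lemma}\label{L:hom}
Let $x,y\in\h$. If $x*ty$ is defined and lies in $\h$ for $0\leq t\leq1$, then $\exp_H(x*y)=\exp_H(x)\exp_H(y)$.
\end{lemma}

\begin{proof}
Let $w(t)=x*ty$. By \eqref{E:dexp}, \eqref{E:kappa}, and Lemma \ref{L:commute}(iii) with $a=z=w(t)$, we have $\delta(\exp_H w)=\kappa(w)w'=y$. Hence $\exp_H w(t)=\exp_H(x)\exp_H(ty)$.
\end{proof}

\begin{prop}\label{P:hom}
Let $V$ be a symmetric $0$-neighborhood with $V\times V\subseteq D$, and let $B\subseteq V_0\subseteq V$ be circular $0$-neighborhoods with $B*B\subseteq V_0$. Suppose that $\exp_H(x)\exp_H(y)\in\exp_H(V\cap\h)$ for all $x,y\in B\cap\h$. Then, for all such $x$ and $y$,
$$x*y\in\h\quad\text{and}\quad\exp_H(x*y)=\exp_H(x)\exp_H(y).$$
\end{prop}

\begin{proof}
We write (i)--(iii) for the parts of Lemma \ref{L:commute}, and let $s,t$ range over $[0,1]$. Put $w_t=x*ty\in V_0$. By Lemma \ref{L:hom}, it is enough to show that $w_t\in\h$. Choose $z_t\in V\cap\h$ with $\exp_H(z_t)=\exp_H(x)\exp_H(ty)$; we do not need $z_t$ to be continuous in $t$.

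We first show that $c_t:=w_t-z_t$ commutes with $\h$. By (iii), applied with $a=z$ to each of $x$, $ty$ and $z_t$, the maps $\Ad(w_t)=\Ad(x)\Ad(ty)$ and $\Ad(z_t)$ agree on $\h$. In particular $\Ad(w_t)$ fixes $z_t$, so $[w_t,z_t]=0$ by (i). Both $-z_t$ and the segment from $0$ to $w_t$ lie in $V$, so (ii) gives $c_t=(-z_t)*w_t\in U$. Therefore $\Ad(c_t)$ fixes $\h$ pointwise, and $[c_t,\h]=0$ by (i).

By (i) again, $c_t$ is fixed by $\Ad(x)\Ad(sy)=\Ad(w_s)$, and hence by $\kappa(w_s)$. By (iii) with $a=w_s$ and $z=z_s$, we have $\kappa(w_s)\h\subseteq\h$. Thus
$$\kappa(w_s)w_t-w_t=\kappa(w_s)z_t-z_t\in\h.$$
Differentiating the left side with respect to $t$ at $t=s$ gives $y-w_s'\in\h$, so $w_s'\in\h$. The image of $w$ in $\g/\h$ is therefore constant, and $w_0=x\in\h$.
\end{proof}

\section{Enlargeability by Density}

We can now prove Theorem \ref{T:goldbring} without its last two hypotheses.

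\begin{thm}\label{T:main}
Let $\g$, $V$ and $\cH$ be as in Theorem \ref{T:goldbring}, assuming only conditions (1)--(4). Then $\g$ is enlargeable.
\end{thm}

\begin{proof}
Choose circular open $0$-neighborhoods $B\subseteq V_0\subseteq V\cap\{p<1\}$ with $B*B\subseteq V_0$. By (4), Proposition \ref{P:hom} applies to every $\h\in\cH$ with this one set $B$. By Lemma \ref{L:enlarge}, it suffices to show that $B$ is globally associative.

Suppose that $u\in B^{\times n}$ contracts to both $(x)$ and $(y)$. Contraction at a given position is a continuous map from an open subset of $B^{\times k}$ to $B^{\times(k-1)}$. The two sequences of contractions therefore define continuous maps $f,g:O\to B$ on an open neighborhood $O\subseteq B^{\times n}$ of $u$, with $f(u)=x$ and $g(u)=y$.

Let $v=(v_1,\ldots,v_n)\in O$ have all its letters in $\bigcup\cH$. Since $\cH$ is directed, they lie in a single $\h\in\cH$. By Proposition \ref{P:hom}, each contraction keeps the letters in $\h$ and preserves the product of their exponentials. Hence $f(v),g(v)\in B\cap\h$ and
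$$\exp_H f(v)=\exp_H(v_1)\cdots\exp_H(v_n)=\exp_H g(v).$$
By (3), $f(v)=g(v)$. By (1), such $v$ are dense in $O$. So $f=g$, and $x=y$.
\end{proof}

This also removes the strong smoothness and (HM)-space assumptions from \cite[Corollaries 5.17 and 5.18]{Go}. We finish with two cases in which (4) is automatic.

\begin{cor}\label{C:closed}
Suppose that (1)--(3) hold and that some $0$-neighborhood $N\subseteq V$ satisfies $(N\cap\h)*(N\cap\h)\subseteq\h$ for all $\h\in\cH$. Then $\g$ is enlargeable.
\end{cor}

\begin{proof}
Shrink $N$ so that $N*N\subseteq V$ and $N=\{p<1\}$ for a continuous seminorm $p$. Then Lemma \ref{L:hom} gives (4).
\end{proof}

Such an $N$ exists whenever $*$ is given near $0$ by the Baker-Campbell-Hausdorff series, since each $\h$ is closed. In particular, Corollary \ref{C:closed} contains Pestov's theorem \cite[(3.4)]{P}. The next corollary extends \cite[(3.5)]{P} from Banach-Lie algebras, and answers the part of \cite[Question 5.21]{Go} that concerns finite-dimensional subalgebras.

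\begin{cor}
A locally exponential Lie algebra is enlargeable if it has a directed family $\cH$ of finite-dimensional subalgebras with dense union.
\end{cor}

\begin{proof}
Let $V$ be a circular open $0$-neighborhood with $V\times V\subseteq D$. For $\h\in\cH$, let $H$ be the connected, simply connected Lie group with Lie algebra $\h$. We check the hypotheses of Corollary \ref{C:closed} with $N=V$.

Let $x,y\in V\cap\h$. The set $T$ of all $t\in[0,1]$ with $x*ty\in\h$ is closed and contains $0$. For $a\in U\cap\h$, the map $\kappa(a)$ restricts to an injective, hence bijective, endomorphism of $\h$. So for $t\in T$ the problem $u'=\kappa(u)^{-1}y$, $u(0)=x*ty$ has a local solution in $U\cap\h$. By the product rule, $u(r)*(-ry)$ is constant for small $r$, so $u(r)=x*(t+r)y$. Thus $T$ is open in $[0,1]$, and $x*y\in\h$.

It remains to check (3), which we reduce to the center as in \cite{LT}. If $\exp_Hx=\exp_Hy$, then $c=x*(-y)\in U\cap\h$ satisfies $\exp_Hc=e$ by Lemma \ref{L:hom}. By parts (iii) and (i) of Lemma \ref{L:commute}, $c$ is central in $\h$. The identity component of the center of a simply connected finite-dimensional Lie group is simply connected (see \cite[(2.19)]{P}), so $\exp_H$ is injective on the center of $\h$. Hence $c=0$ and $x=y$.
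\end{proof}

Our argument does not settle the general form of \cite[Question 5.19]{Go}.

\begin{question}
Do conditions (1)--(3) alone imply that $\g$ is enlargeable?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} D. Belti\c{t}\u{a}, \textit{Asymptotic Products and Enlargibility of Banach-Lie Algebras}, J. Lie Theory 14 (2004), 215--226.

\bibitem{DG} L. van den Dries and I. Goldbring, \textit{Locally Compact Contractive Local Groups}, arXiv:0909.4565.

\bibitem{EK} W. T. van Est and Th. J. Korthagen, \textit{Non-enlargible Lie Algebras}, Indag. Math. 26 (1964), 15--31.

\bibitem{GN} H. Gl\"ockner and K.-H. Neeb, \textit{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.

\bibitem{Go} I. Goldbring, \textit{Nonstandard Hulls of Locally Exponential Lie Algebras}, arXiv:0804.0565.

\bibitem{LT} M. Lazard and J. Tits, \textit{Domaines d'injectivit\'e de l'application exponentielle}, Topology 4 (1966), 315--322.

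\bibitem{M} A. I. Mal'cev, \textit{Sur les groupes topologiques locaux et complets}, C. R. (Doklady) Acad. Sci. URSS 32 (1941), 606--608.

\bibitem{N} K.-H. Neeb, \textit{Towards a Lie Theory of Locally Convex Groups}, Japan. J. Math. 1 (2006), 291--468.

\bibitem{P} V. Pestov, \textit{Nonstandard Hulls of Banach-Lie Groups and Algebras}, Nova J. Algebra Geom. 1 (1992), 371--384; arXiv:funct-an/9205003.

\bibitem{S} S. \'Swierczkowski, \textit{Embedding Theorems for Local Analytic Groups}, Acta Math. 114 (1965), 207--235.

\bibitem{W} B. Walter, \textit{Weighted Diffeomorphism Groups of Banach Spaces and Weighted Mapping Groups}, Dissertationes Math. 484 (2012); arXiv:1006.5580.

\end{thebibliography}
\end{document}
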